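\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\disj}{\mathsf{MostlyDISJ}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Communication Complexity of Mostly Set Disjointness\\ for Every Threshold and Every Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mostly set disjointness, $k$ players hold subsets of $\{1,\dots,n\}$. Either the sets are pairwise disjoint, or one element lies in $l$ of them and there is no other overlap. When $l=ck$ for a constant $c\in(0,1)$, Kamath, Price and Woodruff proved that blackboard protocols with error $\delta$ need $\Omega(\min(n,n\log(1/\delta)/k))$ bits. They left a gap of $\log k$ to the upper bound and did not determine the dependence on $c$.

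We determine the complexity up to absolute constant factors for all $n\ge1$, all $2\le l\le k$ and all $0\le\delta\le1/3$. In particular:
\begin{enumerate}
\item For $l\le0.99k$ it is $\Theta\big((k+n\log\frac{2k}{l})\min(1,\frac{\log(1/\delta)}{l})\big)$. So detecting a single duplicate among otherwise disjoint sets takes $\Theta(n\log k+k)$ bits, even with constant error.
\item For $l=k$, which is the classical promise set disjointness problem, the deterministic complexity is $\Theta(n/k+\sqrt n)$.
\end{enumerate}
The main new tool is an information inequality for correlated inputs. If $g$ players hold random disjoint sets, then what any protocol reveals about their union is an $O(1/\log g)$ fraction of what it reveals about the sets.
\end{abstract}

\section{Introduction}

Many space lower bounds for data streams come from one communication problem, multiplayer promise set disjointness. Here $k$ players hold sets $X_1,\dots,X_k\subseteq[n]=\{1,\dots,n\}$ and write messages on a shared blackboard. We study its threshold form $\disj_{n,l,k}$, in which the players must tell two cases apart:
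\begin{itemize}
\item \textbf{NO:} every element lies in at most one set;
\item \textbf{YES:} one element lies in exactly $l$ sets, and every other element lies in at most one.
\end{itemize}

Alon, Matias and Szegedy~\cite{AMS} introduced the case $l=k$ in their work on frequency moments. Their bound of $\Omega(n/k^4)$ for constant error was raised to $\Omega(n/k^2)$ in~\cite{BJKS}, to $\Omega(n/(k\log k))$ in~\cite{CKS}, and to $\Omega(n/k)$ by Gronemeier~\cite{Gro} and Jayram~\cite{Jay}. See~\cite{YZ} for another proof and~\cite{LZ} for sets of unequal sizes.

Kamath, Price and Woodruff~\cite{KPW} found that lowering the threshold makes the complexity sensitive to the error probability $\delta$. Their main theorem is the lower bound
\begin{equation}\label{eq:kpw}
\Omega\big(\min(n,\ n\log(1/\delta)/k)\big)\qquad\text{for $l=ck$ with $c\in(0,1)$ constant,}
\end{equation}
from which they derive deterministic and low-error streaming lower bounds. Swartworth, Woodruff and Zhou~\cite{SWZ} recently adapted it to a one-way game with a referee, again for constant $c$, and applied it to $F_2$ estimation.

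The protocols in~\cite{KPW} exceed~\eqref{eq:kpw} by a factor of $\log k$. The same factor appears in their deterministic $O((n/k)\log k+k)$ protocol for $l=k$. Their lower bound carries a factor $(1-c)^2$, which vanishes as $c\to1$. As $c\to0$ it stays $O(n)$, and so does any bound on the conditional information cost that they use.

Bounds of order $n\log k$ are known for computing the union of arbitrary sets~\cite{PVZ}, and for deciding whether $k$ arbitrary sets have a common element~\cite{BO,KJ}. Neither problem has the promise above. How much communication does the promise problem need?

\subsection{Our Results}

Logarithms are natural. Let $R_\delta$ denote public-coin blackboard complexity with error $\delta$, so that $R_0$ is deterministic complexity. Put
\[
\lambda=\log(1/\delta),\qquad d=k-l,\qquad t=1+\min\Big\{d,\ \frac{\lambda}{\log(k/d)}\Big\},
\]
with $t=d+1$ if $d=0$ or $\delta=0$. Up to a constant factor, $t$ is the number of players one must sample in order to meet a holder of the repeated element with probability $1-\delta$.

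\begin{theorem}\label{thm:main}
For all integers $n\ge1$ and $2\le l\le k$, and all $0\le\delta\le1/3$,
\[
R_\delta(\disj_{n,l,k})=\Theta\left(t+\frac{nt}{k}\log\frac{2k}{l}+\min\Big\{\sqrt{nt},\ \frac{\lambda}{\log(2+\lambda k/(nt))}\Big\}\right).
\]
The implied constants are absolute. For $\delta=0$ the minimum is read as $\sqrt{nt}$.
\end{theorem}

The middle term dominates whenever $n\ge k^2$. The main special cases are as follows.

\begin{corollary}\label{cor:main}
The complexity $R_\delta(\disj_{n,l,k})$ is
\begin{enumerate}
\item $\Theta\big((k+n\log\frac{2k}{l})\min\{1,\lambda/l\}\big)$ if $l\le(1-\eps)k$, with constants depending only on $\eps>0$;
\item $\Theta\big(\frac kl+\frac nl\log\frac{2k}{l}\big)$ if $\delta=1/3$;
\item $\Theta\big((d+1)(1+\frac nk\log\frac{2k}{l})+\sqrt{n(d+1)}\big)$ if $\delta=0$.
\end{enumerate}
\end{corollary}

For constant $c$, part 1 contains~\eqref{eq:kpw} and shows that it is tight when $n\ge k$. In that range the $\log k$ gap closes in favor of the lower bound. For $l=o(k)$ the lower bound gains the unbounded factor $\log(k/l)$, and at $l=2$ it reaches $\Omega(n\log k)$ with constant error. As $c\to1$, part 3 replaces $(1-c)^2$ by the correct factor $1-c+1/k$. At $l=k$ it gives $\Theta(n/k+\sqrt n)$.

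\subsection{Our Techniques}

Like~\cite{KPW}, we begin with the direct sum method of~\cite{BJKS}, which reduces the problem to a single element. We prove the tight one-element bound for all $l\ge k/2$ by estimating products of likelihood ratios. The argument needs no error amplification and includes the case $l=k$ of~\cite{Gro,Jay}.

That method conditions on the identity of each element's possible owner, so it gives at most one bit per element. To go further, we divide the players into $2l$ groups of size $g\approx k/(2l)$ and condition only on the owner's group. The first step shows that a protocol must reveal much about the union held by each group. Our key lemma says that it then reveals $\Omega(\log g)$ times more about the individual sets. The sets within a group are correlated, so the usual direct sum argument does not apply to them. We use the correlation itself: learning the union would make the sets more correlated, but communication cannot increase their total correlation.

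The remaining terms measure the cost of finding useful players. We bound them by showing that a short protocol for many players yields one for few players. The matching protocols group the elements into blocks and discard the blocks that few players touch.

\section{Preliminaries}

We write $a\lesssim b$ for $a=O(b)$. Throughout,
\[
y=nt/k,\qquad M=\min\{\sqrt{nt},\ \lambda/\log(2+\lambda/y)\},
\]
so the bound in Theorem~\ref{thm:main} is $t+y\log(2k/l)+M$. Note that $\lambda>1$ and $M\le\sqrt{ky}\le k+y$. For fixed $\eps>0$,
\begin{equation}\label{eq:t}
d\ge\eps k\quad\Longrightarrow\quad t=\Theta(k\min\{1,\lambda/l\})\ \text{ and }\ M\lesssim t+y.
\end{equation}
The first claim follows from $l/k\le\log(k/d)\le l/d$. For the second, if $\lambda\le k$ then $M\lesssim\lambda\lesssim t$, and otherwise $k\lesssim t$. Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} by substitution, using~\eqref{eq:t} and the fact that $t\lesssim\lambda$ when $d\le k/2$.

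\paragraph{Protocols.}
The board and the public coins determine who writes the next bit, when the protocol stops, and its output. Players may also use private coins. Without loss of generality all coins range over finite sets. A protocol is defined on all inputs, and must be correct with probability at least $1-\delta$ on each input satisfying the promise. Its cost is the maximum number of bits written.

The transcript $\Pi$ includes the public coins, and $\pi_x$ is its law on input $x$. We use the standard rectangle property: $\pi_x(\tau)=\prod_jf_j(\tau,x_j)$ for some nonnegative functions $f_j$. It also holds for prefixes of the transcript. In particular, given a prefix, the law of the next bit depends on the input only through the speaker's input.

\paragraph{Information.}
If $Z_1,\dots,Z_m$ are independent, then
\begin{equation}\label{eq:super}
\sum_aI(Z_a;\Pi)\le I(Z_1,\dots,Z_m;\Pi).
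\end{equation}
For the players' inputs the reverse inequality holds, even without independence. This is the known fact that interaction does not increase total correlation; see~\cite{CN} for inequalities of this type.

\begin{lemma}\label{lem:tc}
For every protocol and every distribution of $X=(X_1,\dots,X_k)$, we have $I(X;\Pi)\le\sum_jI(X_j;\Pi)$.
\end{lemma}
\begin{proof}
The public coins are independent of $X$. Condition on a prefix after which player $j_0$ writes a bit $B$. Then $I(X;B)=I(X_{j_0};B)\le\sum_jI(X_j;B)$. Average over prefixes and apply the chain rule.
\end{proof}

The squared Hellinger distance is $h^2(P,Q)=1-\sum_\tau\sqrt{P(\tau)Q(\tau)}=\frac12\sum_\tau(\sqrt{P(\tau)}-\sqrt{Q(\tau)})^2$. If $B$ is a uniform bit and $Z$ has law $P_B$ given $B$, then by \cite[Lemma 6.2]{BJKS},
\begin{equation}\label{eq:hel}
I(B;Z)\gtrsim h^2(P_0,P_1).
\end{equation}

\section{Communication Lower Bound for All Thresholds}

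\subsection{The Hard Distribution}

We identify sets with indicator vectors. Thus $X_{j,i}$ is player $j$'s bit for element $i$, and $X_{\cdot,i}$ is the column of all bits for $i$. The distribution $\eta_k$, from~\cite{BJKS}, treats the elements independently. For each $i$ it picks a uniform $D_i\in[k]$, makes $X_{D_i,i}$ a uniform bit, and sets the rest of the column to zero. It produces only NO instances.

We use $\eta_k$ directly when $l\ge k/2$. For smaller $l$ we draw $2l$ sets from $\eta_{2l}$ and scatter each of them at random over its own group of players.

\subsection{Information Cost for One Element}

For $S\subseteq[k]$, let $e_S\in\{0,1\}^k$ be its indicator vector, and let $e_j=e_{\{j\}}$.

\begin{lemma}\label{lem:bit}
Let $l\ge k/2$ and $\delta\le1/3$. Every $\delta$-error protocol for $\disj_{1,l,k}$ satisfies
\[
A:=\sum_{j=1}^kh^2(\pi_0,\pi_{e_j})\gtrsim t.
\]
\end{lemma}
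\begin{proof}
Since $t\le d+1$, we may assume that $b:=\lfloor80A\rfloor\le d$. Draw $\tau\sim\pi_0$ and define
\[
L_j=\frac{\pi_{e_j}(\tau)}{\pi_0(\tau)},\qquad z_j=\sqrt{L_j}-1,\qquad V=\sum_jz_j^2,\qquad W=\sum_j(z_j-z_j^2).
\]
The two formulas for $h^2$ give $\E\sum_jz_j=-A$ and $\E V\le2A$, so $\E W\ge-3A$. The rectangle property gives
\begin{equation}\label{eq:prod}
\pi_{e_S}(\tau)=\pi_0(\tau)\prod_{j\in S}L_j\qquad\text{for every }S\subseteq[k].
\end{equation}

We first bound the lower tail of $W$. For $z\ge-1$ we have $\log(1+z+z^2/2)\ge z-z^2$. This follows from $1+z+z^2/2\ge e^z$ when $z\le0$, and from $\log(1+z)\ge z-z^2$ when $z\ge0$. Average~\eqref{eq:prod} over all $S$, including those that violate the promise, to get
\[
\E e^W\le\E\prod_j\frac{1+L_j}{2}\le1.
\]
Hence the nonnegative function $\psi(x)=e^x-1-x$ satisfies $\E\psi(W)\le3A$.

Call $\tau$ \emph{typical} if its output is NO, $V\le20A$ and $\psi(W)\le30A$. By Markov's inequality this has probability at least $\frac23-\frac15=\frac7{15}$. For $x\ge0$, the inequality $e^{-x}\ge\frac{2-x}{2+x}$ gives $\psi(-x)\ge\frac{x^2}{2+x}$. So typical transcripts have
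\[
W\ge-w,\qquad\text{where }w=30A+8\sqrt A.
\]

Fix a typical $\tau$. Call player $j$ \emph{bad} if $z_j<-1/2$ and \emph{good} otherwise. The number $B$ of bad players is at most $4V$, so $B\le b\le d$. Good players have $\log L_j=2\log(1+z_j)\ge2(z_j-z_j^2)$, and bad players have $z_j-z_j^2<0$. Therefore $\sum_{j\text{ good}}\log L_j\ge2W\ge-2w$.

A uniform $l$-subset $S$ of $[k]$ avoids the bad players with probability $\binom dB/\binom kB\ge(d/(ek))^b$, where $0^0=1$. Conditioned on this, it contains each good player with the same probability, so $\sum_{j\in S}\log L_j$ has mean at least $-2w$. By Jensen's inequality,
\[
\E_S\prod_{j\in S}L_j\ge(d/(ek))^b\,e^{-2w}.
\]
Each such $e_S$ is a YES instance. Summing~\eqref{eq:prod} over typical transcripts gives
\begin{equation}\label{eq:err}
\delta\ge\tfrac7{15}\,(d/(ek))^b\,e^{-2w}.
\end{equation}
If $A\le10^{-5}$, then $b=0$ and $2w<0.06$, so the right side exceeds $1/3$. Thus $A>10^{-5}$, which settles the case $d=0$ and shows that $w\lesssim A$. If $1\le d\le k/2$, taking logarithms in~\eqref{eq:err} gives $\lambda\lesssim A\log(k/d)$. Hence $A\gtrsim t$.
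\end{proof}

\begin{propn}\label{prop:cic}
Let $l\ge k/2$, $\delta\le1/3$ and $(X,D)\sim\eta_k$. Every $\delta$-error protocol for $\disj_{n,l,k}$ has $I(X;\Pi\mid D)\gtrsim nt/k$. In particular its cost is $\Omega(nt/k)$.
\end{propn}
\begin{proof}
This is the direct sum argument of~\cite{BJKS}. By~\eqref{eq:super}, $I(X;\Pi\mid D)\ge\sum_iI(X_{\cdot,i};\Pi\mid D)$. Fix $i$ and all $D_{i'}$ with $i'\ne i$. The players can sample the other columns with private coins, and each of these columns has weight at most one. This gives a $\delta$-error protocol for $\disj_{1,l,k}$ on column $i$. Given $D_i=j$, that column is uniform on $\{0,e_j\}$. So~\eqref{eq:hel} and Lemma~\ref{lem:bit} show that the $i$th term is $\Omega(t/k)$.
\end{proof}

\subsection{Information Cost for a Union}

The next lemma is the source of the factor $\log(2k/l)$.

\begin{lemma}\label{lem:union}
Independently for each element of a finite ground set, give the element to nobody with probability $1/2$, and otherwise to a uniformly random one of $g\ge1$ players. Let $X=(X_1,\dots,X_g)$ be the resulting sets and $U$ their union. Every protocol on $X$, possibly with an extra player who has no input, satisfies
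\[
I(U;\Pi)\le\frac{20}{\log(2g)}\,I(X;\Pi).
\]
\end{lemma}
\begin{proof}
For $a\in[0,1]$ and $b\in(0,1)$ let
\[
\Delta(a,b)=a\log\frac ab-a+b=(a-b)^2\int_0^1\frac{1-s}{(1-s)b+sa}\,ds.
\]
The KL divergence of $P$ from $Q$ is $\sum_x\Delta(P(x),Q(x))$. We claim that
\begin{equation}\label{eq:delta}
\tfrac12\max\{1,\log(1/b)\}\,(a-b)^2\le\Delta(a,b)\le(a-b)^2/b.
\end{equation}
The denominator in the integral lies between $(1-s)b$ and $1$, which gives everything except the logarithm. For that, increase $a$ to $1$ in the denominator. The functions $1-s$ and $1/((1-s)b+s)$ are both decreasing. By Chebyshev's integral inequality, the integral of their product is at least $\frac12\cdot\frac{\log(1/b)}{1-b}$.

Order the ground set and let $F_i=(\Pi,X_{\cdot,1},\dots,X_{\cdot,i-1})$. The columns are independent, so the chain rule and data processing give
\begin{equation}\label{eq:chain}
I(X;\Pi)=\sum_iI(X_{\cdot,i};F_i),\quad I(X_j;\Pi)\le\sum_iI(X_{j,i};F_i),\quad I(U;\Pi)\le\sum_iI(U_i;F_i).
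\end{equation}
Put $p=1/(2g)$, $q_{j,i}=\Pr[X_{j,i}=1\mid F_i]$ and $q_{0,i}=\Pr[U_i=0\mid F_i]$. Each column is either zero or a unit vector, so
\begin{align*}
I(X_{\cdot,i};F_i)&=\E\Delta(q_{0,i},\tfrac12)+\sum_{j=1}^g\E\Delta(q_{j,i},p),\\
I(X_{j,i};F_i)&=\E\Delta(1-q_{j,i},1-p)+\E\Delta(q_{j,i},p).
\end{align*}
Lemma~\ref{lem:tc} and~\eqref{eq:chain} give $\sum_iI(X_{\cdot,i};F_i)\le\sum_i\sum_{j=1}^gI(X_{j,i};F_i)$. The terms $\E\Delta(q_{j,i},p)$ appear on both sides and cancel. Applying~\eqref{eq:delta} twice to what remains,
\begin{align*}
\sum_i\E\Delta(q_{0,i},\tfrac12)&\le\sum_i\sum_{j=1}^g\E\Delta(1-q_{j,i},1-p)\le2\sum_i\sum_{j=1}^g\E(q_{j,i}-p)^2\\
&\le\frac4{\log(2g)}\sum_i\sum_{j=1}^g\E\Delta(q_{j,i},p)\le\frac4{\log(2g)}\,I(X;\Pi).
\end{align*}
Finally, \eqref{eq:delta} gives $\Delta(1-q,\frac12)\le2(q-\frac12)^2\le4\Delta(q,\frac12)$. So $I(U_i;F_i)\le5\E\Delta(q_{0,i},\frac12)$, and the last inequality of~\eqref{eq:chain} completes the proof.
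\end{proof}

\begin{propn}\label{prop:log}
For all $2\le l\le k$ and $\delta\le1/3$, we have $R_\delta(\disj_{n,l,k})\gtrsim y\log(2k/l)$.
\end{propn}
\begin{proof}
For $l>k/2$ this is Proposition~\ref{prop:cic}. Otherwise form $2l$ groups of $g=\lfloor k/(2l)\rfloor$ players, and give any remaining players the empty set.

A $\delta$-error protocol of cost $C$ for $\disj_{n,l,k}$ yields one for $\disj_{n,l,2l}$. Player $a$, holding $U_a$, privately gives each of its elements to a uniformly random member of group $a$, and then simulates that group. This preserves the multiplicity of every element. For $(U,D)\sim\eta_{2l}$, Proposition~\ref{prop:cic} and Lemma~\ref{lem:tc} give
\[
n\min\{1,\lambda/l\}\lesssim I(U;\Pi\mid D)\le\sum_{a=1}^{2l}I(U_a;\Pi\mid D).
\]
Let $X^a$ be the tuple of sets in group $a$. Given $D$, these tuples are independent, and $X^a$ has the distribution of Lemma~\ref{lem:union} on the ground set $\{i:D_i=a\}$. By independence, one player with no input can privately simulate everyone outside group $a$. So Lemma~\ref{lem:union} and~\eqref{eq:super} bound the last sum by
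\[
\frac{20}{\log(2g)}\sum_aI(X^a;\Pi\mid D)\le\frac{20}{\log(2g)}\,I(X;\Pi\mid D)\le\frac{20C}{\log(2g)}.
\]
Since $\log(2k/l)\le3\log(2g)$, the claim follows from~\eqref{eq:t}.
\end{proof}

\subsection{Finishing the Lower Bound}

It remains to obtain the terms $t$ and $M$. Let $C=R_\delta(\disj_{n,l,k})$, and fix a $\delta$-error protocol $\pi$ of cost $C$ with all its coins public. Note that $C\ge1$ and that at most $C$ players speak in any run.

\begin{lemma}\label{lem:t}
$C\gtrsim t$.
\end{lemma}
\begin{proof}
We may assume $C\le d/2$. Compare the input in which all sets are empty with the input in which $l$ uniformly random players hold $\{1\}$ and the others hold nothing. For fixed coins, the two runs agree if no speaker in the first run is among these $l$ players. This has probability at least
\[
\prod_{i=0}^{C-1}\frac{d-i}{k-i}\ge(1+2l/d)^{-C}\ge(d/k)^{2C}.
\]
Thus $\delta\ge(1-\delta)(d/k)^{2C}$. So $\delta>0$, and $1-\delta\ge\sqrt\delta$ gives $C\ge\lambda/(4\log(k/d))$.
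\end{proof}

\begin{lemma}\label{lem:few}
Let $l>k/2$, let $u$ be an integer with $4C\le u\le k/2$, and put $d'=\min\{d,\lfloor u/2\rfloor\}$. Then $\disj_{n,u-d',u}$ has a protocol with cost at most $C$ and error at most $(2k/u)^C\delta$.
\end{lemma}
\begin{proof}
Call the $k$ players of $\pi$ \emph{seats}. The $u$ players simulate $\pi$. When a seat first has to speak, public coins assign it to a uniformly random player who has no seat yet.

For the analysis, fix a valid input of the $u$ players and add $k-u$ dummy sets. In the NO case these are empty. In the YES case $l-(u-d')$ of them consist of the repeated element alone, and the rest are empty. This is possible because $u\le l$ and $d'\le d$. We obtain a valid input of $\disj_{n,l,k}$ with the same answer. If a uniformly random bijection assigns its $k$ sets to the seats, then $\pi$ errs with probability at most $\delta$.

Now fix the coins of $\pi$. A run of the simulation is determined by the ordered list of the $v\le C$ players who get seats, and it has probability $\prod_{i=0}^{v-1}(u-i)^{-1}$. The random bijection puts the same players in the same seats with probability $\prod_{i=0}^{v-1}(k-i)^{-1}$, and then produces the same output. For different runs these events are disjoint, since at the first difference the same seat goes to two different players. The ratio of the two probabilities is at most $(2k/u)^C$. Sum over the erroneous runs and average over the coins.
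\end{proof}

\begin{propn}\label{prop:M}
$C\gtrsim M$.
\end{propn}
\begin{proof}
We already know that $C\gtrsim t+y$. By~\eqref{eq:t} we may assume $l>k/2$. Since $M\le k+y$ and $M\lesssim\lambda$, we may also assume $C\le k/16$ and $\lambda\ge2C\log8$. Then
\[
u=\big\lceil\max\{4C,\ 2ke^{-\lambda/(2C)}\}\big\rceil
\]
is at most $k/2$. Lemma~\ref{lem:few} gives a protocol for $\disj_{n,u-d',u}$ with error at most $\sqrt\delta\le1/3$.

Let $t'$ be the value of $t$ for this smaller problem with error $\sqrt\delta$. If $d'=d$, then $t'\ge t/2$. Otherwise $d'=\lfloor u/2\rfloor$, and $t'\gtrsim\min\{u,\lambda\}\ge C\gtrsim t$. In both cases Proposition~\ref{prop:cic} gives $C\gtrsim nt/u$.

If $4C$ attains the maximum defining $u$, as it does when $\delta=0$, then $C\gtrsim\sqrt{nt}$. Otherwise $e^{\lambda/(2C)}\lesssim C/y\le\lambda/y$, so $\lambda/C\lesssim\log(2+\lambda/y)$. Either way $C\gtrsim M$.
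\end{proof}

Lemma~\ref{lem:t} and Propositions~\ref{prop:log} and~\ref{prop:M} prove the lower bound in Theorem~\ref{thm:main}.

\section{Matching Protocols}

Each protocol below has a communication budget equal to its stated cost. It stops and outputs YES if it would exceed the budget. We therefore need to bound the communication only on NO instances. A player \emph{touches} a set of elements if it holds at least one of them.

\subsection{Thresholds Bounded Away from $k$}

There is a prefix-free code in which every $a$-element subset of $[N]$ takes
\begin{equation}\label{eq:code}
O\big(1+Nl/k+a\log(2k/l)\big)
\end{equation}
bits. It is the Shannon code for the distribution that includes each point independently with probability $l/(2k)$.

\begin{propn}\label{prop:det}
$R_0(\disj_{n,l,k})\lesssim k+n\log(2k/l)$.
\end{propn}
\begin{proof}
Split $[n]$ into $N=\lceil n/(l-1)\rceil$ blocks of size at most $l-1$. Each player posts the set of blocks it touches. Some block is touched by at least $l$ players if and only if the instance is a YES instance. By~\eqref{eq:code}, a NO instance costs $O(k+Nl+n\log(2k/l))$ bits, and $Nl\le2n+k$.
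\end{proof}

For larger $\delta$ we sample players and then shrink their sets geometrically, in the spirit of H{\aa}stad and Wigderson~\cite{HW}.

\begin{propn}\label{prop:sample}
For $\delta\le1/3$, $R_\delta(\disj_{n,l,k})\lesssim(k+n\log(2k/l))\min\{1,\lambda/l\}$.
\end{propn}
\begin{proof}
By Proposition~\ref{prop:det} we may assume that $\delta>0$ and $m:=\lceil10\lambda\rceil\le l/4$. Put $\sigma=2(n+l)/l$. Any player with more than $\sigma$ elements replaces its set by the empty set. Fewer than $l/2$ players do so. Public coins then make each player \emph{active} independently with probability $p=4m/l$.

Let $N_0$ be the least power of two with $N_0\ge4\sigma$. There is one round for each $N=N_0,N_0/2,\dots,1$:
\begin{enumerate}
\item A fresh public random function maps $[n]$ to $100N$ buckets.
\item Each active player posts the set of buckets it touches, using~\eqref{eq:code}. A player who posts the empty set becomes inactive.
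\item A bucket is \emph{kept} if at least $m$ players posted it. The players delete their elements in all other buckets.
\end{enumerate}
The output is YES if some bucket is kept in the last round, and NO otherwise.

In the YES case, the expected number of active players who start with the repeated element is at least $2m$. By a Chernoff bound there are at least $m$ of them, except with probability $e^{-m/4}\le\delta$. The bucket of that element is then kept in every round.

In the NO case, Chernoff bounds show that, except with probability $2e^{-2m/3}$, at most $2pk$ players start active and they hold at most $4m\sigma\le mN_0$ elements in total. The second bound uses that each player contributes at most $\sigma$ and that the mean is at most $2m\sigma$.

Suppose the active players hold at most $mN$ elements at the start of round $N$. Then at most $N$ buckets are kept. So more than $mN/2$ elements survive with probability at most
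\[
\binom{100N}{N}2^{mN}100^{-mN/2}\le(100e)^N5^{-mN}\le e^{-mN},
\]
where we used $m\ge11$. All these failure probabilities sum to at most $4e^{-2m/3}\le\delta$. If no failure occurs, then at most $m/2$ elements survive the last round, so no bucket is kept.

In that event round $N$ costs $O(mN\log(2k/l))$ bits, plus $O(1)$ bits per active player. There are at most $2pk$ active players in the first round and at most $2mN$ in a later round $N$. The total is $O(pk+m\sigma\log(2k/l))$. This is the claimed bound, since $l\log(2k/l)\lesssim k$.
\end{proof}

\subsection{Thresholds Close to $k$}

Fix $\eps=10^{-5}$. The next protocol searches for players who touch few blocks. As in noisy tournaments~\cite{FRPU}, it uses more repetitions as the number of candidates falls.

\begin{propn}\label{prop:high}
Let $k\ge2/\eps$, $d\le\eps k$ and $\delta\le1/3$. For every integer $1\le b\le\eps k$,
\[
R_\delta(\disj_{n,l,k})\lesssim t\lceil n/b\rceil+\min\{b,\ \lambda/\log(k/b)\}.
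\]
\end{propn}
\begin{proof}
For $r\ge0$ put
\[
\lambda_r=(r+2)\lambda,\qquad t_r=\min\Big\{d+1,\ \Big\lceil\frac{2\lambda_r}{\log(k/d)}\Big\rceil\Big\},\qquad Q_r=\lceil10\lambda_r\rceil.
\]
Here $t_r=d+1$ if $d=0$ or $\delta=0$, and $Q_r=\infty$ if $\delta=0$. We have $t_r\le2(r+2)t$, $t_r\le\lambda_r$ and $\sum_re^{-\lambda_r}=\delta^2/(1-\delta)\le\delta/2$.

Start by splitting $[n]$ into $N=\lceil n/b\rceil$ blocks of size at most $b$. Suppose that $N_r$ blocks are present at the start of round $r=0,1,\dots$. If $N_r=0$, output NO. Otherwise call a player \emph{dense} if it touches more than $N_r/8$ of them, and \emph{sparse} if it does not. The round proceeds as follows.
\begin{enumerate}
\item Poll the players in a fresh public random order. Each polled player says whether it is dense. A sparse player also posts the $N_r$-bit list of the blocks it touches.
\item Stop polling once $2t_r$ sparse players have answered. If this has not happened within $\min\{k,Q_r\}$ polls, output YES.
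\item Keep only the blocks touched by more than $t_r$ of these sparse players. Split each kept block of size at least two into two nearly equal blocks.
\end{enumerate}
At most $N_r/4$ blocks are kept. Hence $N_r\le N2^{-r}$, polling occurs only in rounds $r\le\log_2N$, and the blocks in round $r$ have size at most $b_r=\lceil b2^{-r}\rceil$.

\emph{YES instances.} The protocol errs only if it discards the block of the repeated element. In round $r$ this requires at least $t_r$ polled players who lack that element, which is impossible if $t_r=d+1$. Otherwise $Q_r/t_r\le5.5\log(k/d)$, and the probability is at most
\[
\binom{Q_r}{t_r}\Big(\frac dk\Big)^{t_r}\le\Big(15\,\frac dk\log\frac kd\Big)^{t_r}\le\Big(\frac dk\Big)^{t_r/2}\le e^{-\lambda_r},
\]
because $k/d\ge10^5$. The total error is at most $\delta/2$.

\emph{NO instances.} In round $r$ each block is touched by at most $b_r$ players, so at most $8b_r$ players are dense. As $8b+2t_r\le k/2$, a round makes at most $k/2$ polls. Therefore, conditioned on the past, each poll finds a dense player with probability at most $\beta=16b/k<1/100$. Step 2 outputs YES only if $Q_r$ polls are made and at least half of them find dense players. This cannot happen if $\delta=0$, and otherwise has probability at most $2^{Q_r}\beta^{Q_r/2}\le e^{-\lambda_r}$. These probabilities sum to at most $\delta/2$.

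The sparse answers use at most $\sum_{r\le\log_2N}2t_r(N2^{-r}+1)\lesssim tN$ bits. Their number is at most $P:=\sum_{r\le\log_2N}2t_r\lesssim tN$. Each dense answer uses one bit, and there are never more than $\sum_{r\le\log_2N}8b_r\lesssim b+N$ of them.

For $\delta>0$ there is a second bound on the dense answers. Let $H=P+\lceil2\lambda/\log(1/(4\beta))\rceil$. If there are at least $H$ dense answers, then $H$ of them occur in the first $H+P$ polls. This has probability at most
\[
2^{H+P}\beta^H\le(4\beta)^H\le\delta^2\le\delta/2.
\]
Since $\log(1/(4\beta))\ge\frac12\log(k/b)$, we have $H\lesssim tN+\lambda/\log(k/b)$. Setting the budget according to the smaller of the two bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $d\ge\eps k$, apply Proposition~\ref{prop:sample} and~\eqref{eq:t}. If $k<2/\eps$, Proposition~\ref{prop:det} gives cost $O(n)=O(y)$. Otherwise put
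\[
T=t+2y/\eps+M,\qquad b=\lceil nt/T\rceil\le\eps k/2+1\le\eps k.
\]
Then $t\lceil n/b\rceil\le2T$. By Proposition~\ref{prop:high} it suffices to show that $\min\{b,\lambda/\log(k/b)\}\lesssim T$. This is clear if $b=1$. It also holds if $M=\sqrt{nt}$, since then $b\le\sqrt{nt}+1$.

In the remaining case $b\le2nt/T$ and $M=\lambda/\log(2+x)$, where $x=\lambda/y$. Hence
\[
\frac kb\ge\frac T{2y}\ge10^5+\frac x{2\log(2+x)}\ge\sqrt{2+x},
\]
and so $\lambda/\log(k/b)\le2M\le2T$.
\end{proof}

\end{document}
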